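\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\newcommand{\mb}{\mathbb}
\newcommand{\bs}{\boldsymbol}
\newcommand{\q}{{\bs{q}}}
\newcommand{\Mad}{\textup{Mad}}
\newcommand{\Vol}{\textup{Vol}}

\begin{document}

\title[Multiplicatively badly approximable matrices by averaging]{Multiplicatively badly approximable matrices up to logarithmic factors: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Write $\|x\|$ for the distance between a real number $x$ and $\mb{Z}$, and put $\Pi(\q)=\prod_{j}\max\{1,|q_{j}|\}$ for $\q\in\mb{Z}^{n}$. Fregoli proved that, for any $\bs{\gamma}\in\mb{R}^{m}$, every cube in $\mb{R}^{m\times n}$ contains a matrix $\bs{A}$, lying outside any prescribed countable union of hyperplanes, such that
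$$\Pi(\q)\max\{1,\log\Pi(\q)\}^{m+n-1}\prod_{i=1}^{m}\|A_{i}\q+\gamma_{i}\|>c\quad\mbox{for all }\q\neq\bs{0},$$
where $c>0$ depends only on $m$, $n$, and the size of the cube. We give a short, self-contained proof. It consists in bisecting the cube repeatedly, keeping each time the piece on which a certain function has the smallest mean value. The same argument shows that these matrices form a set of full Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
Throughout, $m$ and $n$ are positive integers, $\|x\|:=\min_{p\in\mb{Z}}|x-p|$, and $A_{1},\dotsc,A_{m}$ are the rows of a matrix $\bs{A}\in\mb{R}^{m\times n}$. The symbols $|\cdot|_{\infty}$ and $\textup{dist}_{\infty}$ refer to the supremum norm. For $\q\in\mb{Z}^{n}$ and $x\geq 0$ we put
$$\Pi(\q):=\prod_{j=1}^{n}\max\{1,|q_{j}|\},\qquad\log^{*}(x):=\log\max\{e,x\}.$$
Cubes are closed, with sides parallel to the axes.\footnote{This is no restriction, since any cube of edge $\ell$ in $\mb{R}^{d}$ contains one of this kind with edge $\ell/(2\sqrt{d})$.} Hyperplanes are affine. We use $\Vol$ for Lebesgue measure, $\chi_{E}$ for the indicator function of a set $E$, and
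$$M_{J}(f):=\frac{1}{\Vol(J)}\int_{J}f$$
for the mean value of a function $f$ on a cube $J$. The relation $x\ll y$ means that $x\leq Ky$ for some $K>0$ depending \emph{only} on $m$, $n$, and the number $\ell$ in Proposition \ref{prop:main}.

\subsection{Background}
Littlewood's conjecture predicts that $\liminf_{q\to\infty}q\|q\alpha\|\|q\beta\|=0$ for all real $\alpha$ and $\beta$. One may ask by how much this product, or its analogue for matrices, must be enlarged before the statement fails. This leads to the sets
$$\Mad^{\lambda}(m,n,\bs{\gamma}):=\left\{\bs{A}\in\mb{R}^{m\times n}:\liminf_{|\q|_{\infty}\to+\infty}\Pi(\q)\log(\Pi(\q))^{\lambda}\prod_{i=1}^{m}\|A_{i}\q+\gamma_{i}\|>0\right\},$$
where $\bs{\gamma}\in\mb{R}^{m}$. By theorems of Gallagher and Sprind\v{z}uk, $\Mad^{\lambda}(m,n,\bs{0})$ has full measure when $\lambda>m+n-1$ and is null otherwise (see \cite[Section 1.2]{Fregoli}). Thus $m+n-1$ is the largest exponent at which a typical matrix is no longer an example.

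The first examples for $(m,n)=(2,1)$ and $\lambda=2$ are due to Moshchevitin \cite{Moshchevitin}, who used a method of Peres and Schlag \cite{PeresSchlag}. With the same method, Bugeaud and Moshchevitin \cite{BugeaudMoshchevitin} proved that $\Mad^{2}(2,1,\bs{0})$ has full Hausdorff dimension, and they indicated that it extends to longer vectors and to inhomogeneous problems. Rochev \cite{Rochev} developed it for sequences of linear forms. When $\bs{\gamma}=\bs{0}$ and $\min\{m,n\}=1$, deeper arguments give full dimension for all $\lambda>m+n-2$. This was shown by Badziahin \cite{Badziahin} for $m+n=3$, and by Fregoli and Kleinbock \cite{FregoliKleinbock} in higher dimension. Arbitrary matrices and shifts were treated by Fregoli \cite{Fregoli}, at the exponent $m+n-1$.

\subsection{Main result}
For a cube $C\subset\mb{R}^{m\times n}$, a vector $\bs{\gamma}\in\mb{R}^{m}$, and $c>0$, let
$$\Mad_{m,n}(C,\bs{\gamma},c):=\left\{\bs{A}\in C:\prod_{i=1}^{m}\|A_{i}\q+\gamma_{i}\|>\frac{c}{\Pi(\q)\log^{*}(\Pi(\q))^{m+n-1}}\ \mbox{ for all }\q\in\mb{Z}^{n}\setminus\{\bs{0}\}\right\}.$$
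Our purpose is to give a simple proof of the following result, which is \cite[Proposition 1.5]{Fregoli}. The hypothesis $m+n\geq 3$ made there will not be needed.

\begin{prop}[Fregoli]
\label{prop:main}
For all $m,n\in\mb{N}$ and $\ell>0$ there is a constant $c=c(m,n,\ell)>0$ with the following property. If $C\subset\mb{R}^{m\times n}$ is a cube of edge $\ell$, $\bs{\gamma}\in\mb{R}^{m}$, and $\mathscr{H}$ is a finite or countable family of hyperplanes in $\mb{R}^{m\times n}$, then
$$\Mad_{m,n}(C,\bs{\gamma},c)\setminus\bigcup_{H\in\mathscr{H}}H\neq\emptyset.$$
\end{prop}

Since $C$ is arbitrary, we also recover \cite[Corollary 1.6]{Fregoli}.

\begin{cor}
For every $\bs{\gamma}\in\mb{R}^{m}$ the set $\Mad^{m+n-1}(m,n,\bs{\gamma})$ is dense, and no countable family of hyperplanes covers it.
\end{cor}

The only earlier proof of the full statement that we know of is the original one. It extends the generalised Cantor sets of Badziahin and Velani \cite{BadziahinVelani} to higher dimension and establishes a criterion for them to be non-empty. It then counts the cubes meeting each hyperbolic region, the regions meeting each cube, and the cubes meeting each hyperplane, and finally adjusts several sequences of parameters. The Peres--Schlag proofs of special cases also discard dangerous cubes, and they bound the measure of what survives by a recursion that refers back to an earlier stage.

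Here there is no surviving set to estimate. We give the dangerous set of each $\q$ the weight $\log^{*}(\Pi(\q))^{n}$ and follow a single chain of cubes, always passing to the subcube on which the mean weight is least. After $k$ bisections the mean weight is at most a small multiple of $k^{n}$. If the limit point violated the inequality for some $\q$, then a cube of the chain with $k$ of order $\log^{*}(\Pi(\q))$ would carry the whole weight of $\q$, which exceeds this bound. The hyperplanes account for one more term in the weight.

Choosing each move so as to keep a total weight small is an old idea, going back at least to Erd\H{o}s and Selfridge \cite{ErdosSelfridge}. It also underlies the potential variants of Schmidt's game (see \cite{BFS}). The closest precedent is the work of Rosenfeld and Shen \cite{RosenfeldShen}, who, following Miller \cite{Miller}, reprove in this way the Peres--Schlag theorem on lacunary sequences. Proposition \ref{prop:cubes} below is a version of their averaging step. In their game the relative volume of an obstacle is multiplied by a factor exponential in its depth, and the total must stay bounded. Our obstacles lie too deep for this, so we use fixed logarithmic weights and let the total grow. The volume estimate in Lemma \ref{lem:volume} is standard. Similar computations, as well as the device of slightly enlarging the dangerous sets, appear in \cite[Section 6]{Fregoli} and in \cite{Rochev}. No result from these papers is used in our proofs.

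\subsection{Applications}
The problem of finding the Hausdorff dimension of $\Mad^{m+n-1}(m,n,\bs{0})$ is raised in \cite[Section 1.3]{Fregoli}. It can be solved by changing only the term of the weight that deals with the hyperplanes.

\begin{prop}
\label{prop:dim}
The constant $c=c(m,n,\ell)$ in Proposition \ref{prop:main} can be chosen so that $\Mad_{m,n}(C,\bs{\gamma},c)$ has Hausdorff dimension $mn$ for every cube $C$ of edge $\ell$ and every $\bs{\gamma}\in\mb{R}^{m}$.
\end{prop}

In particular, $\Mad^{m+n-1}(m,n,\bs{\gamma})$ has full dimension in every cube. For $\bs{\gamma}=\bs{0}$ and $\min\{m,n\}=1$ this consequence is already contained in \cite{FregoliKleinbock}. We are not aware of an earlier proof in general.

\section{Nested cubes with small mean values}

The following observation takes the place of the Cantor set construction.

\begin{prop}
\label{prop:cubes}
Let $C\subset\mb{R}^{d}$ be a cube of edge $\ell$. For each $k\geq 0$ let $f_{k}:C\to[0,+\infty]$ be an integrable function, and suppose that $M_{J}(f_{k})\leq a_{k}$ for all cubes $J\subset C$ of edge $2^{-k}\ell$. Then there are cubes $C=C_{0}\supset C_{1}\supset\dotsb$ such that $C_{k}$ has edge $2^{-k}\ell$ and
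$$M_{C_{k}}(f_{0}+\dotsb+f_{k})\leq a_{0}+\dotsb+a_{k}\quad\mbox{for all }k\geq 0.$$
\end{prop}

\begin{proof}
The case $k=0$ holds by hypothesis. Given $C_{k}$, cut it into $2^{d}$ equal cubes, and let $C_{k+1}$ be one on which $f_{0}+\dotsb+f_{k}$ has the least mean value. This value is at most $M_{C_{k}}(f_{0}+\dotsb+f_{k})$, and adding $f_{k+1}$ raises it by at most $a_{k+1}$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}
\label{sec:main}

By passing to a subcube, we may assume that $\ell\leq 1$. For $\q\in\mb{Z}^{n}\setminus\{\bs{0}\}$ and $\bs{X}\in\mb{R}^{m\times n}$ we write
$$P_{\q}(\bs{X}):=\prod_{i=1}^{m}\|X_{i}\q+\gamma_{i}\|.$$
We need one volume estimate, whose proof is given in Section \ref{sec:volume}.

\begin{lem}
\label{lem:volume}
Let $0<\varepsilon\leq 1$, and let $J\subset\mb{R}^{m\times n}$ be a cube of edge at least $\ell/(2|\q|_{\infty})$. Then
$$\Vol\{\bs{X}\in J:P_{\q}(\bs{X})\leq\varepsilon\}\leq(4/\ell)^{m}\,\varepsilon\log(e/\varepsilon)^{m-1}\,\Vol(J).$$
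\end{lem}

Let $0<c\leq 1/e$, to be fixed below, and set
$$\tau:=\log(1/c),\qquad L_{\q}:=\log^{*}(\Pi(\q)),\qquad\varepsilon_{\q}:=\frac{c}{\Pi(\q)L_{\q}^{m+n-1}},\qquad E_{\q}:=\{\bs{X}:P_{\q}(\bs{X})\leq 2\varepsilon_{\q}\}.$$
We are looking for $\bs{A}\in C$, off the hyperplanes, with $P_{\q}(\bs{A})>\varepsilon_{\q}$ for all $\q\neq\bs{0}$. Since $\tau,L_{\q}\geq 1$ and $1\leq|\q|_{\infty}\leq\Pi(\q)$, we have
\begin{equation}
\label{eq:log}
1\leq\log(1/\varepsilon_{\q})\leq\log(|\q|_{\infty}/\varepsilon_{\q})\leq\tau+(m+n+1)L_{\q}\ll\tau L_{\q}.
\end{equation}

\subsection{Construction of the matrix}
\label{sub:construction}
Let $f_{0}:C\to[0,+\infty]$ be any measurable function with $M_{C}(f_{0})\leq c$, and for $k\geq 1$ define
$$f_{k}:=\sum_{2^{k-1}\leq|\q|_{\infty}<2^{k}}L_{\q}^{n}\,\chi_{E_{\q}}.$$
If $\q$ occurs in this sum and $J$ is a cube of edge $2^{-k}\ell$, then Lemma \ref{lem:volume} and (\ref{eq:log}) give
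$$M_{J}\left(L_{\q}^{n}\,\chi_{E_{\q}}\right)\ll L_{\q}^{n}\,\varepsilon_{\q}\,(\tau L_{\q})^{m-1}=\frac{c\tau^{m-1}}{\Pi(\q)}.$$
Moreover,
$$\sum_{|\q|_{\infty}<2^{k}}\frac{1}{\Pi(\q)}=\Bigg(1+2\sum_{1\leq t<2^{k}}\frac{1}{t}\Bigg)^{n}\leq(1+2k)^{n}.$$
Hence, Proposition \ref{prop:cubes} provides nested cubes $C_{k}\subset C$, of edge $2^{-k}\ell\leq 2^{-k}$, such that
\begin{equation}
\label{eq:mean}
M_{C_{k}}(f_{0}+\dotsb+f_{k})\ll c\tau^{m-1}k^{n}\quad\mbox{for all }k\geq 1.
\end{equation}
Let $\bs{A}$ be their common point.

\subsection{The Diophantine inequality}
\label{sub:inequality}
Suppose that $P_{\q}(\bs{A})\leq\varepsilon_{\q}$ for some $\q\neq\bs{0}$, and take
$$k:=\left\lceil\log_{2}(mn|\q|_{\infty}/\varepsilon_{\q})\right\rceil.$$
Then $1\leq|\q|_{\infty}<2^{k}$, and $k\ll\tau L_{\q}$ by (\ref{eq:log}). Each of the $m$ factors of $P_{\q}$ takes values in $[0,1]$ and varies by at most $n|\q|_{\infty}2^{-k}$ on $C_{k}$. Therefore,
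$$P_{\q}(\bs{X})\leq P_{\q}(\bs{A})+mn|\q|_{\infty}2^{-k}\leq 2\varepsilon_{\q}\quad\mbox{for all }\bs{X}\in C_{k}.$$
This says that $C_{k}\subset E_{\q}$, so $f_{1}+\dotsb+f_{k}\geq L_{\q}^{n}$ everywhere on $C_{k}$. By (\ref{eq:mean}),
$$L_{\q}^{n}\ll c\tau^{m-1}(\tau L_{\q})^{n},\qquad\mbox{that is,}\qquad 1\ll c\log(1/c)^{m+n-1}.$$
The last expression tends to $0$ with $c$, and the implied constant depends only on $m$, $n$, and $\ell$. We fix $c=c(m,n,\ell)$ so small that this inequality is false. Then no such $\q$ exists, and $\bs{A}\in\Mad_{m,n}(C,\bs{\gamma},c)$, whichever function $f_{0}$ was used.

\subsection{Conclusion}
It remains to choose $f_{0}$. List the hyperplanes in $\mathscr{H}$ as $H_{1},H_{2},\dotsc$. Each distance $\textup{dist}_{\infty}(\bs{X},H_{j})$ is the absolute value of a non-constant affine function of $\bs{X}$, so its inverse square root is integrable on $C$. We take
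$$f_{0}(\bs{X}):=\sum_{j}b_{j}\,\textup{dist}_{\infty}(\bs{X},H_{j})^{-1/2},$$
where $b_{j}>0$ is such that the $j$-th term has mean value $2^{-j}c$ on $C$. If $\bs{A}$ belonged to $H_{j}$, we would have $f_{0}\geq b_{j}2^{k/2}$ on $C_{k}$ for every $k$, contradicting (\ref{eq:mean}) for large $k$. Thus $\bs{A}$ lies on none of the hyperplanes. \qed

\section{Proof of Lemma \ref{lem:volume}}
\label{sec:volume}

Let $V_{m}(\varepsilon)$ be the volume of $\{\bs{u}\in[0,1]^{m}:u_{1}\dotsm u_{m}\leq\varepsilon\}$. We have $V_{m}(\varepsilon)\leq\varepsilon\log(e/\varepsilon)^{m-1}$ for $0<\varepsilon\leq 1$. Indeed, $V_{1}(\varepsilon)=\varepsilon$, and for $m\geq 2$ induction gives
$$V_{m}(\varepsilon)=\varepsilon+\int_{\varepsilon}^{1}V_{m-1}(\varepsilon/u)\,du\leq\varepsilon+\varepsilon\log(e/\varepsilon)^{m-2}\log(1/\varepsilon)\leq\varepsilon\log(e/\varepsilon)^{m-1}.$$

The set $S:=\{\bs{y}\in\mb{R}^{m}:\|y_{1}\|\dotsm\|y_{m}\|\leq\varepsilon\}$ is $\mb{Z}^{m}$-periodic. Its volume in any unit cube thus equals its volume in $[-1/2,1/2]^{m}$, which is at most $2^{m}V_{m}(\varepsilon)$. Since $\ell\leq 1$, a cube of edge $s\geq\ell/2$ in $\mb{R}^{m}$ is covered by $\lceil s\rceil^{m}\leq(2s/\ell)^{m}$ unit cubes. Hence, the proportion of such a cube occupied by $S$ is at most $(4/\ell)^{m}V_{m}(\varepsilon)$.

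Now choose $j$ with $|q_{j}|=|\q|_{\infty}$, and fix all the columns of $\bs{X}\in J$ except the $j$-th. As a function of that column, $\bs{y}=\bs{X}\q+\bs{\gamma}$ is multiplication by $q_{j}$ followed by a translation, so $\bs{y}$ ranges uniformly over a cube of edge at least $\ell/2$. As $P_{\q}(\bs{X})\leq\varepsilon$ exactly when $\bs{y}\in S$, the lemma follows on integrating over the other columns. \qed

\section{Proof of Proposition \ref{prop:dim}}

Again we may assume that $\ell\leq 1$, and we keep the constant $c$ fixed in Section \ref{sub:inequality}. Suppose that $Z:=\Mad_{m,n}(C,\bs{\gamma},c)$ has Hausdorff dimension less than $mn-\sigma$ for some $\sigma>0$. Then, for each $N\geq 1$, we can cover $Z$ by countably many balls in the supremum norm whose radii $r\in(0,2^{-N}]$ satisfy $\sum r^{mn-\sigma}\leq 2^{-N}$. List the balls of all these covers as $B(\bs{Y}_{j},r_{j})$, and put
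$$f_{0}:=b\sum_{j}r_{j}^{-\sigma}\chi_{B(\bs{Y}_{j},2r_{j})}.$$
The integral of $f_{0}$ is at most $4^{mn}b$, so we can choose $b>0$ with $M_{C}(f_{0})\leq c$.

With this function, Sections \ref{sub:construction} and \ref{sub:inequality} yield cubes $C_{k}$ satisfying (\ref{eq:mean}) whose common point $\bs{A}$ lies in $Z$. So $\bs{A}$ belongs to balls $B(\bs{Y}_{j},r_{j})$ of arbitrarily small radius. For such a ball, define $k$ by $2^{-k}\leq r_{j}<2^{1-k}$. Then $C_{k}\subset B(\bs{Y}_{j},2r_{j})$, whence $M_{C_{k}}(f_{0})\geq b\,2^{\sigma(k-1)}$. This holds for arbitrarily large $k$, which contradicts (\ref{eq:mean}). \qed

\end{document}
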